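\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Elliptic polylogarithms and Mahler measures]{Functional equations for elliptic polylogarithms up to weight seven and three-variable Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, on every complex elliptic curve, the elliptic polylogarithms (Eisenstein--Kronecker series) of each weight from $2$ to $7$ satisfy explicit two-variable functional equations which do not follow from the distribution relations. This is the range reached by Gangl for the classical polylogarithms. We also evaluate the Mahler measure of the hypergeometric $K3$ family with parameters $\frac16,\frac12,\frac56$, for every value of the parameter, as an elliptic trilogarithm. Unlike the formulas of Rogers and Samart for the other three hypergeometric families, this one requires points of infinite order.
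\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}
The logarithmic Mahler measure $m(P)$ of a nonzero Laurent polynomial $P$ is the mean value of $\log|P|$ on the unit torus. Boyd \cite{Boyd} found numerically that many such means are $L$-values of elliptic curves, and Rodriguez Villegas \cite{RV} proved a number of cases with complex multiplication. In three variables, Bertin \cite{Bertin}, Rogers \cite{Rogers} and Samart \cite{Samart} obtained $L$-values of newforms of weight $3$ from singular $K3$ surfaces. Many more formulas of this kind are now known; see \cite{Fei,Zheng}.

These proofs pass through one class of lattice sums. Let $E=\CC/(\ZZ+\ZZ\tau)$ with $\Im(\tau)>0$. For $u=\xi\tau+\eta$ with $\xi,\eta\in\RR$, put
\begin{equation*}
K_{a,b}(u)=K_{a,b}(\tau;u)=\sum_{(m,n)\neq(0,0)}\frac{e^{2\pi i(n\xi-m\eta)}}{(m\tau+n)^a(m\bar\tau+n)^b}.
\end{equation*}
By Zagier's theorem \cite{ZagierBWR}, the Eisenstein--Kronecker series $K_{a,b}$ with $a,b\geq1$ are the single-valued \emph{elliptic polylogarithms of weight} $w=a+b-1$. The function occurring in three variables is the elliptic trilogarithm
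\begin{equation}\label{E:R}
R(\tau;u)=\frac{\Im(\tau)}{\pi^3}\bigl(K_{3,1}+K_{2,2}+K_{1,3}\bigr)(\tau;u).
\end{equation}
For example, \cite[Prop.~2.1]{Samart} says that $4m(x^4+y^4+z^4+1+k^{1/4}xyz)$ equals $20R(2\tau;0)-10R(\tau;0)$ for a suitable modular function $k=k(\tau)$.

One would like to know the relations among the values of these series. In every weight there are the \emph{distribution relations}
\begin{equation}\label{E:dist}
K_{a,b}(Nu)=N^{w-1}\sum_{e\in E[N]}K_{a,b}(u+e)\qquad(N\in\ZZ,\ N\neq0),
\end{equation}
and their analogues for complex multiplications. In weight $2$ there is also Bloch's relation \cite{Bloch}, studied further in \cite{Bolbachan,BK}. It is basic to the work of Goncharov and Levin on $L(E,2)$ \cite{GL} and to many identities between two-variable Mahler measures \cite{LR,Mellit}. For the classical polylogarithms, Kummer \cite{Kummer} found nontrivial functional equations up to weight $5$, and Gangl \cite{Gangl} found equations in weights $6$ and $7$. We know of no published elliptic counterparts beyond weight $2$. Our main result gives them in Gangl's whole range, on every elliptic curve.

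To state it, choose a point $T\in E$ of order $3$ which is not fixed by an automorphism of $(E,0)$ of order $3$. (This excludes two of the eight points of order $3$ if $j(E)=0$, and none otherwise.) Choose $S\in E[3]\setminus\langle T\rangle$, and let $f$ be a function on $E$ with divisor $\sum_{e\in\langle T\rangle}\bigl((S+e)-(-S+e)\bigr)$. Define
\begin{equation*}
C=\{(u_1,u_2,u_3)\in E^3\mid (u_1)+(u_2)+(u_3)\text{ is a fibre of }f\}.
\end{equation*}
This is a curve in the abelian surface $u_1+u_2+u_3=0$. Let $G$ be the group of order $36$ generated by the permutations of the coordinates, by $-1$, and by the translation by $(T,T,T)$. We shall see that $G$ preserves $C$.

Let $\omega=e^{2\pi i/3}$. We regard $\lambda=p+q\omega\in\ZZ[\omega]$ as the homomorphism
$$\lambda(u_1,u_2,u_3)=pu_1+qu_2$$
from this surface to $E$, so that $1,\omega,\omega^2$ are the three coordinates. The group $G$ acts on $\ZZ[\omega]$ by the rule $(g\lambda)(gA-gB)=\lambda(A-B)$. Each of the twelve isometries $\lambda\mapsto\zeta\lambda$ and $\lambda\mapsto\zeta\bar\lambda$, where $\zeta^6=1$, comes from three elements $g$. We put $\varepsilon(g)=1$ in the first case and $\varepsilon(g)=-1$ in the second. We also write
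$$\langle\lambda,\mu\rangle=2\Re(\lambda\bar\mu),\qquad[p+q\omega,p'+q'\omega]=pq'-qp'.$$

Fix $\ell,\ell'\in\ZZ[\omega]$ such that
\begin{equation}\label{E:generic}
\text{none of }\ \ell^6,\ \ell'^6,\ (\ell\ell')^6,\ (\ell\overline{\ell'})^6\ \text{ is real.}
\end{equation}
Any two split primes of different norms will do, for instance $3+\omega$ and $4+\omega$. For $g\in G$ put
\begin{equation*}
(\lambda_1,\ldots,\lambda_8)=(1,\ \omega,\ \omega^2,\ 1-\omega,\ \omega-\omega^2,\ \omega^2-1,\ \ell,\ g\ell').
\end{equation*}
Only $\lambda_8$ depends on $g$. By \eqref{E:generic}, no two of the $\lambda_k$ are parallel and none is orthogonal to $\ell$. For $2\leq w\leq7$ we therefore get nonzero rational numbers
\begin{equation*}
c_k(g)=\frac{\varepsilon(g)\,\langle\lambda_k,\ell\rangle^{7-w}}{\prod_{l\neq k}[\lambda_k,\lambda_l]}\qquad(1\leq k\leq8).
\end{equation*}

\begin{theorem}\label{T:Main}
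Let $E$ be any complex elliptic curve, let $2\leq w\leq 7$, and let $a,b\geq1$ satisfy $a+b=w+1$. Then for all $r,r'\in E$,
\begin{equation}\label{E:Main}
\sum_{\substack{A\in C\\ \ell(A)=r}}\ \sum_{\substack{B\in C\\ \ell'(B)=r'}}\ \sum_{g\in G}\ \sum_{k=1}^8\frac{c_k(g)}{|\lambda_k|^2}\,K_{a,b}\bigl(\lambda_k(A-gB)\bigr)=0,
\end{equation}
where the $2|\ell|^2$ points $A$ and the $2|\ell'|^2$ points $B$ are counted with multiplicity. This functional equation is nontrivial.
\end{theorem}

The last assertion has the following meaning. The arguments in \eqref{E:Main} are algebraic functions of $(r,r')$. Call two of them \emph{commensurable} if their differentials are proportional by a constant. A distribution relation, even one for a complex multiplication, involves only commensurable arguments. So in any consequence of such relations, the terms of each commensurability class add up to zero separately. We call an equation \emph{nontrivial} if the terms of some class add up to a nonconstant function.

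Our second result concerns Mahler measures. The measures $f_2,f_3,f_4$ of \cite{Rogers,Samart} belong to the hypergeometric $K3$ families with parameters $\frac1s,\frac12,1-\frac1s$ for $s=2,3,4$. They are elliptic trilogarithms at torsion points \cite{SamartII}, and Fei \cite{Fei} obtained Eisenstein--Kronecker series for twenty-three families. The remaining hypergeometric case $s=6$, which includes the family $B_1$ of \cite{Fei}, is not of this type. Define
\begin{align*}
W&=(x-x^{-1})^3(y-y^{-1})(z-z^{-1})(yz-y^{-1}z^{-1}),\\
f_6(k)&=2m(W-k^{1/2})\qquad(k\in\CC).
\end{align*}
As we check in Section~\ref{Sec:Mahler}, for $|k|\geq1728$ one has
\begin{equation}\label{E:hyper}
f_6(k)=\Re\left(\log k-\frac{120}{k}\,{}_5F_4\left(\genfrac{}{}{0pt}{}{\frac76,\frac32,\frac{11}6,1,1}{2,2,2,2};\frac{1728}{k}\right)\right).
\end{equation}
Let $E_4,E_6$ be the Eisenstein series with constant term $1$, and let $\wp$ be the Weierstrass function of $\ZZ+\ZZ\tau$. On the domain
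$$\mathcal F=\{\tau\mid|\Re(\tau)|\leq\tfrac12,\ |\tau|\geq1\}$$
let $\sqrt{E_4}$ be the continuous square root which tends to $1$ at infinity.

\begin{theorem}\label{T:Mahler}
Let $\tau\in\mathcal F$, and let $P,Q\in E$ be zeros of $\wp''$ with $\wp(P)=-\wp(Q)=\frac{\pi^2}{3}\sqrt{E_4(\tau)}$. Put
$$F(\tau;u)=R(\tau;4u)-20R(\tau;2u)+64R(\tau;u).$$
Then
\begin{align}
F(\tau;P)-F(\tau;Q)&=4f_6(j(\tau)),\label{E:diff}\\
F(\tau;P)+F(\tau;Q)&=-30R(\tau;0).\label{E:sum}
\end{align}
\end{theorem}

Since $j(\mathcal F)=\CC$, this evaluates $f_6(k)$ for every complex $k$. At CM points it gives the formulas below, which have one more term than those of \cite{Samart}.

\begin{corollary}\label{C:CM}
Let $D\in\{7,8,11,19,43,67,163\}$, and choose $\tau\in\mathcal F$ so that $\mathcal O=\ZZ+\ZZ\tau$ is the quadratic order of discriminant $-D$. Let $g_D=\frac12\sum_{\alpha\in\mathcal O}\alpha^2q^{|\alpha|^2}$ be the associated newform of weight $3$, and let $\chi_{-D}$ be the associated quadratic character. Then
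$$f_6(j(\tau))=\frac{15\sqrt D}{\pi^3}L(g_D,3)+\frac{5\sqrt D}{4\pi}L(\chi_{-D},2)+\frac12F(\tau;P).$$
\end{corollary}

\section{Proof of The Main Theorem}\label{Sec:Proof}
Put $\kappa=\pi/\Im(\tau)$. For $\gamma=m\tau+n$, the numerator in the series $K_{a,b}$ is the character $\chi_\gamma(u)=\exp(\kappa(u\bar\gamma-\bar u\gamma))$. If $a+b\geq3$, the series converges absolutely and $K_{a,b}$ is continuous on $E$. We read $K_{1,1}$ as a Fourier series in $L^2$. Termwise differentiation gives the following identities of distributions:
\begin{equation}\label{E:deriv}
\begin{gathered}
\partial_uK_{a,b}=\kappa K_{a,b-1}\quad(b\geq2),\qquad\partial_{\bar u}K_{a,b}=-\kappa K_{a-1,b}\quad(a\geq2),\\
\partial_u\partial_{\bar u}K_{1,1}=\kappa^2(1-\delta_0).
\end{gathered}
\end{equation}
Here $\delta_0$ is the Dirac mass relative to the Haar measure of mass $1$. Hence $K_{a,b}$ is smooth on $E\setminus\{0\}$ for all $a,b\geq1$, and $K_{1,1}(u)+\kappa\log|u|^2$ is smooth near $0$.

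We begin with a general criterion. It is an elliptic version of Zagier's criterion for the classical polylogarithms \cite{ZagierPoly}; conditions of the same shape occur in \cite{GL,Wildeshaus}.

\begin{proposition}\label{P:criterion}
Let $Z$ be a connected smooth projective variety, and let $V$ be its space of holomorphic $1$-forms, regarded as a real vector space. Let $w\geq2$, let $u_\nu:Z\to E$ be finitely many nonconstant holomorphic maps, and let $e_\nu\in\RR$. Suppose that
\begin{enumerate}
\item[(i)] $\sum_\nu e_\nu(du_\nu)^{w-1}\otimes u_\nu^*(0)=0$ in $\Sym^{w-1}V\otimes\Div(Z)$;
\item[(ii)] $\sum_\nu e_\nu(du_\nu)^{w+1}=0$ in $\Sym^{w+1}V$.
\end{enumerate}
Then $\sum_\nu e_\nu K_{a,b}(u_\nu)$ is constant on $Z$ for all $a,b\geq1$ with $a+b=w+1$.
\end{proposition}

\begin{proof}
For $a,b\geq1$ with $a+b\leq w+1$, consider the vector-valued function
$$D_{a,b}=\sum_\nu e_\nu K_{a,b}(u_\nu)\,(du_\nu)^{\otimes(w+1-a-b)},$$
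the tensor products being taken over $\RR$. We show by induction on $a+b$ that $D_{a,b}$ is constant.

By (i) the logarithmic singularities of $D_{1,1}$ cancel, so it extends smoothly to $Z$. Away from the divisors $u_\nu^*(0)$ we have
$$\partial\bar\partial D_{1,1}=\kappa^2\sum_\nu e_\nu(du_\nu)^{\otimes(w-1)}\otimes(du_\nu\wedge\overline{du_\nu}),$$
which vanishes by (ii). A pluriharmonic function on $Z$ is constant, so $D_{1,1}$ is constant.

Now let $a\geq2$. By \eqref{E:deriv}, away from the divisors, $\bar\partial D_{a,b}$ is obtained from $-\kappa D_{a-1,b}$ by replacing the last tensor factor with its complex conjugate, viewed as a form on $Z$. Since $D_{a-1,b}$ is constant, the result is a global antiholomorphic $1$-form. Locally it is $\bar\partial\bar h$ with $h$ holomorphic. Then $D_{a,b}-\bar h$ is continuous, and holomorphic off a divisor, so it is holomorphic. Thus $D_{a,b}$ is pluriharmonic and hence constant. If $b\geq2$, use $\partial$ in place of $\bar\partial$.
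\end{proof}

The next lemma contains all that we need about the curve $C$.

\begin{lemma}\label{L:curve}
\begin{enumerate}
\item[(i)] The curve $C$ is smooth and connected, and $G$ acts faithfully on it.
\item[(ii)] For $\lambda,\mu\in\ZZ[\omega]$, regarded as maps $C\to E$,
$$\int_Cd\mu\wedge\overline{d\lambda}=\langle\mu,\lambda\rangle\int_Edu\wedge d\bar u.$$
In particular, $\lambda$ has degree $2|\lambda|^2$, and $du_1,du_2$ are linearly independent over $\CC$ on $C$.
\item[(iii)] If $\lambda\neq0$ and $\langle\mu,\lambda\rangle=0$, then $\sum_{\lambda(A)=r}\mu(A)\in E$ is independent of $r$.
\item[(iv)] For $k\leq6$, the map $\lambda_k:C\to E$ is a Galois covering whose group $H_k$ is contained in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every fibre of $f$ has sum $0$. Comparing divisors shows that $f(u)f(-u)$ and $f(u+T)/f(u)$ are constant. The second constant is not $1$, since $E/\langle T\rangle$ has no function of degree $1$. So $G$ preserves $C$, and the six maps $u\mapsto\pm u+e$, $e\in\langle T\rangle$, act faithfully on the values of $f$. It follows that $G$ acts faithfully on $C$.

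Suppose that $f$ has a fibre $3(u)$. Then $u\in E[3]$, and since the zeros and poles of $f$ are simple, $u\in\langle T\rangle$. By translation, $f$ is totally ramified at all three points of $\langle T\rangle$, and by the Riemann--Hurwitz formula it is unramified elsewhere. Hence $f$ is a cyclic covering, and a deck transformation of order $3$ fixes $0$ and $T$. This contradicts the choice of $T$. So all ramification of $f$ is simple, and its monodromy group is $S_3$. Therefore $C$ is irreducible. Near a point of $C$ with $u_1=u_2$, the point $u_2$ is the image of $u_1$ under the local involution of $f$, and $u_1$ is a local coordinate. Near a point with distinct coordinates, $f$ gives a local coordinate. So $C$ is smooth.

(ii) Let $H(\mu,\lambda)$ be the ratio of the two integrals. Each coordinate $u_s$ has degree $2$, so $H(u_s,u_s)=2$. By symmetry, $H(u_s,u_t)$ takes one value for all $s\neq t$. This value is $-1$ because $u_1+u_2+u_3=0$. These are the values of $\langle\ ,\ \rangle$ on $1,\omega,\omega^2$.

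(iii) The sum is a holomorphic map $E\to E$. Its differential is the trace of $d\mu$ under $\lambda$, which is $H(\mu,\lambda)\,dr=0$.

(iv) The map $u_1$, of degree $2$, is invariant under the exchange of $u_2$ and $u_3$. The map $u_1-u_2$, of degree $6$, is invariant under the group of order $6$ generated by the translation and by $(u_1,u_2,u_3)\mapsto(-u_2,-u_1,-u_3)$. The other four cases follow by permuting the coordinates cyclically.
\end{proof}

The two conditions of Proposition~\ref{P:criterion} will come from two polynomial identities. We extend $\langle\ ,\ \rangle$ and the action of $G$ from $\ZZ[\omega]$ to $\CC$.

\begin{lemma}\label{L:algebra}
\begin{enumerate}
\item[(i)] For all $g\in G$ and $v\in\CC$, we have $\sum_{k}c_k(g)\langle\lambda_k,v\rangle^{w-1}=0$.
\item[(ii)] Let $(x_s)$ and $(y_t)$ be finite families of complex numbers such that $\sum_s\Im(x_s/\ell)=\sum_t\Im(y_t/\ell')=0$. Then
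$$\sum_{s,t}\sum_{g\in G}\sum_{k=1}^8\frac{c_k(g)}{|\lambda_k|^2}\langle\lambda_k,x_s-gy_t\rangle^{w+1}=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $(X_k,Y_k)$, $1\leq k\leq N$, are pairwise nonproportional vectors in $\CC^2$ and $h$ is a binary form of degree $N-2$, then Lagrange interpolation gives
\begin{equation}\label{E:Lagrange}
\sum_{k=1}^N\frac{h(X_k,Y_k)}{\prod_{l\neq k}(Y_kX_l-X_kY_l)}=0.
\end{equation}
Take $(X_k,Y_k)=(\lambda_k,\bar\lambda_k)$ for $k\leq8$, and note that $\bar\lambda\mu-\lambda\bar\mu=i\sqrt3\,[\lambda,\mu]$. Since $\langle\lambda,\ell\rangle^{7-w}\langle\lambda,v\rangle^{w-1}$ is a form of degree $6$ in $(\lambda,\bar\lambda)$, we obtain (i).

For (ii), suppose first that $w=7$. Add the two vectors $(0,1)$ and $(1,0)$, and take $h=(X\bar v+Yv)^8$. Then \eqref{E:Lagrange} becomes
$$\sum_{k=1}^8\frac{\langle\lambda_k,v\rangle^8}{|\lambda_k|^2\prod_{l\neq k}(\bar\lambda_k\lambda_l-\lambda_k\bar\lambda_l)}=\frac{v^8}{\lambda_1\cdots\lambda_8}-\frac{\bar v^8}{\bar\lambda_1\cdots\bar\lambda_8}.$$
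As $\lambda_1\cdots\lambda_6=-3\sqrt3\,i$ and $(i\sqrt3)^7=-27\sqrt3\,i$, this says that
$$\sum_{k=1}^8\frac{c_k(g)}{|\lambda_k|^2}\langle\lambda_k,v\rangle^8=18\,\varepsilon(g)\Re\frac{v^8}{\ell\cdot g\ell'}.$$
Put $v=x-gy$ and sum over $G$. Using
$$\sum_{\zeta^6=1}\zeta^{-1}(x-\zeta y)^8=-48(x^7y+xy^7),$$
we get $54$ times
\begin{multline*}
\Re\sum_{\zeta^6=1}\left(\frac{(x-\zeta y)^8}{\zeta\ell\ell'}-\frac{(x-\zeta\bar y)^8}{\zeta\ell\overline{\ell'}}\right)\\
=96\left(\Im\Bigl(\frac{x^7}{\ell}\Bigr)\Im\Bigl(\frac{y}{\ell'}\Bigr)+\Im\Bigl(\frac{x}{\ell}\Bigr)\Im\Bigl(\frac{y^7}{\ell'}\Bigr)\right).
\end{multline*}
The sum of this over $x=x_s$ and $y=y_t$ is zero, which proves (ii) for $w=7$. The hypothesis is unchanged if every $x_s$ is replaced by $x_s+\theta\ell$ with $\theta\in\RR$. The coefficient of $\theta^{7-w}$ in the resulting identity gives (ii) in weight $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
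Let $r:Z_1\to E$ be the Galois closure of $\ell:C\to E$. It carries $2|\ell|^2$ distinct maps $A_s:Z_1\to C$ whose values at $z$ form the fibre of $\ell$ over $r(z)$, with multiplicities. Define $r':Z_2\to E$ and $B_t:Z_2\to C$ in the same way from $\ell'$. On $Z=Z_1\times Z_2$, for $\nu=(s,t,g,k)$, put
$$u_\nu=\lambda_k(A_s-gB_t),\qquad e_\nu=\frac{c_k(g)}{2|\lambda_k|^2}.$$
The maps $u_\nu$ are nonconstant, and $\Phi=\sum_\nu e_\nu K_{a,b}(u_\nu)$ is half the left-hand side of \eqref{E:Main}.

\medskip\noindent\emph{Step 1: the tensor identities.} Let $\varphi$ be a real linear functional on $V$. There are complex numbers $x_s,y_t$ such that, for all $\lambda$,
$$\varphi(d\lambda(A_s))=\langle\lambda,x_s\rangle,\qquad\varphi(d\lambda(B_t))=\langle\lambda,y_t\rangle.$$
Then $\varphi(du_\nu)=\langle\lambda_k,x_s-gy_t\rangle$. Lemma~\ref{L:curve}(iii), applied with $\lambda=\ell$ and $\mu=\sqrt{-3}\,\ell$, gives $\sum_s\Im(x_s/\ell)=0$. Likewise $\sum_t\Im(y_t/\ell')=0$. Since $\varphi$ is arbitrary, Lemma~\ref{L:algebra}(ii) gives condition (ii) of Proposition~\ref{P:criterion}, and Lemma~\ref{L:algebra}(i) gives
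\begin{equation}\label{E:local}
\sum_{k=1}^8c_k(g)\,(du_{s,t,g,k})^{w-1}=0\quad\text{for every }(s,t,g).
\end{equation}

\medskip\noindent\emph{Step 2: the divisors.} Let $\Gamma_{s,t,g}\in\Div(Z)$ be the pullback of the diagonal under $(A_s,gB_t):Z\to C\times C$. For each $k$ we partition the triples $(s,t,g)$ into blocks of size $2|\lambda_k|^2$ with the following property: on a block, $c_k(g)$ and the map $u=u_{s,t,g,k}$ do not vary, and
\begin{equation}\label{E:block}
u^*(0)=\sum_{(s,t,g)\text{ in the block}}\Gamma_{s,t,g}.
\end{equation}

For $k\leq6$ the blocks are $\{(s,t,hg)\mid h\in H_k\}$. The map $u$ does not vary because $\lambda_k\circ h=\lambda_k$. The coefficient does not vary because
$$[\lambda_k,hg\ell']=[h\lambda_k,hg\ell']=\varepsilon(h)[\lambda_k,g\ell'].$$
By Lemma~\ref{L:curve}(iv), the divisor $\lambda_k(A)=\lambda_k(B)$ on $C\times C$ is the sum of the graphs of the elements of $H_k$. This gives \eqref{E:block}.

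For $k=7$ a block is obtained by fixing $t,g$ and letting $s$ vary. Here $u=r-\ell(gB_t)$. The divisor $r(z)=\ell(B)$ on $Z_1\times C$ is the sum of the graphs of the $A_s$, which gives \eqref{E:block}. For $k=8$ we fix $s,g$ and let $t$ vary. Here $u=\ell'(g^{-1}A_s)-r'$, and the same argument applies.

Summing block by block, we find
$$\sum_\nu e_\nu(du_\nu)^{w-1}\otimes u_\nu^*(0)=\sum_{s,t,g}\Bigl(\sum_{k=1}^8c_k(g)(du_{s,t,g,k})^{w-1}\Bigr)\otimes\Gamma_{s,t,g},$$
and this vanishes by \eqref{E:local}. By Proposition~\ref{P:criterion}, $\Phi$ is constant.

\medskip\noindent\emph{Step 3: the constant.} Let $\Omega$ be the invariant area form of mass $1$ on $E$. Integrate $\Phi$ over $(r,r')\in E\times E$ and substitute $g^{-1}B$ for $B$. This gives
$$\Phi=\sum_{g\in G}\sum_{k=1}^8\frac{c_k(g)}{2|\lambda_k|^2}\int_{C\times C}K_{a,b}(\lambda_k(A-B))\;\ell^*\Omega(A)\wedge(g\ell')^*\Omega(B).$$
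Compose $g$ with $-1$. This changes the sign of $\lambda_8=g\ell'$, and preserves $\varepsilon(g)$ and the form $(g\ell')^*\Omega$. For $k\leq7$, the coefficient $c_k(g)$ changes sign and the integral is unchanged. For $k=8$, the coefficient is multiplied by $(-1)^w$ and the integral by $(-1)^{w-1}$. The terms cancel in pairs, so $\Phi=0$. This proves \eqref{E:Main}.

\medskip\noindent\emph{Step 4: nontriviality.} Let $\Gamma$ be a component of the divisor $A_1=B_1$. It maps onto both $Z_1$ and $Z_2$. We claim that if $\Gamma$ is a component of $\Gamma_{s,t,g}$, then $g$ acts trivially on $\ZZ[\omega]$, and $dA_s=dA_1$ and $dB_t=dB_1$.

On the normalization of $\Gamma$ put $A=A_1=B_1$ and $A'=A_s=gB_t$. Then $\ell(A')=\ell(A)$, and $(g\ell')(A')-\ell'(A)$ is constant. Let $\rho$ be the $\mathbb Q$-linear endomorphism of $\mathbb Q(\omega)$ with $\rho(\ell)=\ell$ and $\rho(g\ell')=\ell'$. Then
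$$d\lambda(A')=d(\rho\lambda)(A)\quad\text{for all }\lambda.$$
The maps $A$ and $A'$ have the same degree, since $\ell(A')=\ell(A)$. So $\rho$ is an isometry, by Lemma~\ref{L:curve}(ii). As it fixes $\ell$, it is either the identity or the reflection $\lambda\mapsto(\ell/\bar\ell)\bar\lambda$.

Suppose that it is the reflection. If $g\ell'=\zeta\overline{\ell'}$, then $\rho(g\ell')=\ell'$ gives $\ell/\bar\ell=\zeta$, so $\ell^6$ is real. If $g\ell'=\zeta\ell'$, we find in the same way that $(\ell\overline{\ell'})^6$ is real. Both are excluded by \eqref{E:generic}. So $\rho$ is the identity and $g\ell'=\ell'$. As $\ell'^6$ is not real, $g$ acts trivially on $\ZZ[\omega]$. Moreover $dA'=dA$. Thus $dA_s=dA_1$ and $dB_t=dB_1$ on $\Gamma$, and hence on $Z_1$ and $Z_2$. This proves the claim.

Now put $u=\lambda_1(A_1-B_1)$, and let $I$ be the set of $\nu$ for which $du_\nu=n_\nu\,du$ with $n_\nu\in\CC$. Suppose that $\sum_{\nu\in I}e_\nu K_{a,b}(u_\nu)$ is constant. Locally it is a function of $u$. Applying $\partial_{\bar u}^{a-1}\partial_u^{b-1}$ gives
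\begin{equation}\label{E:sing}
\sum_{\nu\in I}e_\nu\,\bar n_\nu^{a-1}n_\nu^{b-1}K_{1,1}(u_\nu)=0.
\end{equation}
Let $\nu=(s,t,g,k)\in I$ be such that $u_\nu$ vanishes on $\Gamma$; the argument $u$ itself is one example. By \eqref{E:block} and the claim, $du_\nu=d\lambda_k(A_1-B_1)$ and $c_k(g)=c_k(1)$, where $\lambda_k$ is now taken for $g=1$. These eight differentials are pairwise nonproportional by Lemma~\ref{L:curve}(ii). Hence $k=1$, $n_\nu=1$ and $e_\nu=c_1(1)/2\neq0$. As we approach a general point of $\Gamma$, the values $K_{1,1}(u_\nu)$ for these $\nu$ tend to $+\infty$, while the other terms of \eqref{E:sing} stay bounded. This contradiction completes the proof.
\end{proof}

\section{Mahler measures of the fourth hypergeometric family}\label{Sec:Mahler}
In this section we prove Theorem~\ref{T:Mahler}. The coefficients $1,-20,64$ come from a relation in weight $2$. It is a case of Bloch's relation \cite{Bloch} for a pencil of parallel lines, the setting used by Mellit \cite{Mellit}.

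\begin{lemma}\label{L:Bloch}
If $\wp''(u)=0$, then $K(4u)-10K(2u)+16K(u)=0$ for $K=K_{2,1}$ and for $K=K_{1,2}$.
\end{lemma}

\begin{proof}
Let $Z$ be the normalization of a component of the curve of ordered fibres $(u_1,u_2,u_3)$ of $\wp'$. Apply Proposition~\ref{P:criterion}, with $w=2$, to
$$\sum_{s=1}^3\bigl(K(2u_s)-8K(u_s)\bigr).$$
Condition (ii) holds since $2^3=8$. The arguments vanish only over $\wp'=\infty$ and $\wp'=0$. Over $\infty$, all six vanish to the same order. Over $0$, the $u_s$ are the three points of order $2$, and the three maps $2u_s$ vanish to the same order. So condition (i) follows from $du_1+du_2+du_3=0$. The sum is therefore constant. It is zero over $\wp'=\infty$, because $K$ is odd. Finally, if $\wp''(u)=0$, then $(u,u,-2u)$ is a fibre of $\wp'$.
\end{proof}

Let $\mathcal S$ be the Riemann surface of pairs $(\tau,\sigma)$ with $\Im(\tau)>0$ and $\sigma^2=E_4(\tau)$. Since $\wp''=6\wp^2-\frac23\pi^4E_4$, the equation $\wp(u)=\pi^2\sigma/3$ defines a zero $u$ of $\wp''$ up to sign. The function $R$ is real and even in $u$. So $F(\tau;u)$ defines a continuous real function on $\mathcal S$, which we denote by $F$.

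\begin{lemma}\label{L:modular}
The function $F$ is harmonic on $\mathcal S$. Moreover
$$\frac{\partial F}{\partial\tau}=h_4(\tau)+\frac{h_6(\tau)}{\sigma},$$
where $h_4$ and $h_6$ are holomorphic on the upper half-plane and transform with weights $4$ and $6$ under $SL_2(\ZZ)$.
\end{lemma}

\begin{proof}
For $\gamma=m\tau+n$, the coefficient of $\chi_\gamma(u)$ in $\pi^3R(\tau;u)$ is
$$\frac{\bar\gamma^{-3}-\gamma^{-3}}{2im}\quad\text{if }m\neq0,\qquad\frac{3\Im(\tau)}{n^4}\quad\text{if }m=0.$$
In both cases its $\tau$-derivative is $\frac3{2i}\gamma^{-4}$. Let $u=\xi\tau+\eta$ be a local holomorphic function of $\tau$, and put
$$\delta u=\tau\,d\xi+d\eta=du-\xi\,d\tau.$$
This is a form of type $(1,0)$, and $d\chi_\gamma(u)=\kappa(\bar\gamma\,\delta u-\gamma\,\overline{\delta u})\chi_\gamma(u)$. Hence
\begin{equation}\label{E:dR}
\pi^3\partial R(\tau;u)=\frac3{2i}K_{4,0}(u)\,d\tau+\pi\bigl(K_{3,0}+K_{2,1}+K_{1,2}\bigr)(u)\,\delta u,
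\end{equation}
all the series being absolutely convergent.

Where $\sigma\neq0$, the zeros of $\wp''$ are simple and so are locally holomorphic in $\tau$. Apply \eqref{E:dR} to $u$, $2u$ and $4u$. By Lemma~\ref{L:Bloch}, the terms in $K_{2,1}$ and $K_{1,2}$ cancel. With $(b_1,b_2,b_4)=(64,-20,1)$ we are left with $\partial F=h\,d\tau$, where
\begin{equation}\label{E:dF}
\pi^3h\,d\tau=\sum_{N=1,2,4}b_N\Bigl(\frac3{2i}K_{4,0}(Nu)\,d\tau+\pi NK_{3,0}(Nu)\,\delta u\Bigr).
\end{equation}

Let $M\in SL_2(\ZZ)$ have bottom row $(c,d)$, and put $J=c\tau+d$. It acts by $(\tau,\sigma,u)\mapsto(M\tau,J^2\sigma,u/J)$. This multiplies $K_{a,0}$, $d\tau$ and $\delta u$ by $J^a$, $J^{-2}$ and $J^{-1}$ respectively. So \eqref{E:dF} shows that $h$ has weight $4$, that is, $\partial(F\circ M)=J^2h\,d\tau$. Since $F\circ M$ is real, the distribution
$$\partial_{\bar\tau}\partial_\tau(F\circ M)=J^2\partial_{\bar\tau}h$$
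is real. Taking $J=1,\tau,\tau+1$, we see that $\partial_{\bar\tau}h$ and $\tau\partial_{\bar\tau}h$ are both real. Thus $\partial_{\bar\tau}h=0$, and $F$ is harmonic where $\sigma\neq0$. Being continuous, it is harmonic on all of $\mathcal S$.

At a point with $\sigma=0$, the function $\sigma$ is a local coordinate and $d\tau$ has a simple zero. So $h$ has at most a simple pole there. The parts of $h$ which are even and odd in $\sigma$ therefore have the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mahler}]
Write $t=\Im(\tau)$ and $q=e^{2\pi i\tau}$. The terms of \eqref{E:R} with $m\neq0$ contribute $O(t^{-2})$ as $t\to\infty$, uniformly in $u$. Summing the terms with $m=0$ gives
\begin{equation}\label{E:asym}
R(\tau;\xi\tau+\eta)=-2\pi t\,B_4(\{\xi\})+O(t^{-2}),
\end{equation}
where $B_4(X)=X^2(1-X)^2-\frac1{30}$ and $\{\xi\}$ is the fractional part of $\xi$.

To locate $P$ and $Q$, put $X=e^{2\pi iu}$ and use the expansion
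$$\frac{\wp''(u)}{(2\pi i)^4}=\sum_{n\in\ZZ}\psi(q^nX),\qquad\psi(X)=\frac{X(1+4X+X^2)}{(1-X)^4}.$$
As $q\to0$ the sum tends to $\psi(X)$. If instead $X=q^{1/2}Y$, then $q^{-1/2}$ times the sum tends to $Y+Y^{-1}$. By Hurwitz's theorem, the four zeros of $\wp''$ satisfy $X\to-2\pm\sqrt3$ and $Y\to\pm i$. At the first pair,
$$\wp(u)\to(2\pi i)^2\Bigl(\frac1{12}-\frac16\Bigr)=\frac{\pi^2}3,$$
so this pair is $\pm P$. Thus, modulo $1$, we have $\xi=O(t^{-1})$ at $P$ and $\xi=\frac12+O(t^{-1})$ at $Q$. Since $B_4(0)=-\frac1{30}$, $B_4(\frac12)=\frac7{240}$, and $B_4'$ vanishes at $0,\frac12,1$, formula \eqref{E:asym} gives
\begin{equation}\label{E:cusp}
F(\tau;P)=3\pi t+o(1),\quad F(\tau;Q)=-5\pi t+o(1),\quad R(\tau;0)=\frac{\pi t}{15}+o(1).
\end{equation}

The first two error terms are bounded harmonic functions on a punctured disc about $q=0$, so they extend harmonically to the disc. Hence $h_4$ and $h_6$ are holomorphic at infinity, and are multiples of $E_4$ and $E_6$. Comparing constant terms, with $\partial_\tau t=1/(2i)$, we obtain
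\begin{equation}\label{E:forms}
\begin{aligned}
\partial_\tau\bigl(F(\tau;P)+F(\tau;Q)\bigr)&=\pi iE_4,\\
\partial_\tau\bigl(F(\tau;P)-F(\tau;Q)\bigr)&=-4\pi i\,E_6/\sqrt{E_4}.
\end{aligned}
\end{equation}
Since $K_{4,0}(0)=\frac{\pi^4}{45}E_4$, formula \eqref{E:dR} gives $\partial_\tau R(\tau;0)=-\frac{\pi i}{30}E_4$. So the two sides of \eqref{E:sum} are real functions with the same $\tau$-derivative. By \eqref{E:cusp} they are equal.

We turn to $f_6$. The substitution $x\mapsto-x$ changes the sign of $W$, so $f_6(k)=m(W^2-k)$. On the torus, $W=-64\sin^3\alpha\,\sin\beta\,\sin\beta'\sin(\beta+\beta')$ with $\alpha,\beta,\beta'$ real, and therefore $0\leq W^2\leq1728$. By Dixon's identity, the mean of $|(1-y)(1-z)(1-yz)|^{2n}$ is $(3n)!/n!^3$. Hence the mean of $W^{2n}$ is
$$a_n=\binom{6n}{3n}\frac{(3n)!}{n!^3}=1728^n\,\frac{(\frac16)_n(\frac12)_n(\frac56)_n}{n!^3}.$$
For $|k|\geq1728$ it follows that $f_6(k)=\Re\bigl(\log k-\sum_{n\geq1}a_nk^{-n}/n\bigr)$, which is \eqref{E:hyper}.

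For large $t$ we have Fricke's formula $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728/j)$; see \cite[\S5.4]{Zagier123}. With Clausen's formula it gives $\sum_{n\geq0}a_nj^{-n}=\sqrt{E_4}$. Also $j'/j=-2\pi iE_6/E_4$. Therefore
$$\partial_\tau f_6(j(\tau))=-\pi i\,E_6/\sqrt{E_4},\qquad f_6(j(\tau))=2\pi t+o(1).$$
Together with \eqref{E:cusp} and \eqref{E:forms}, this proves \eqref{E:diff} for large $t$. In the interior of $\mathcal F$ we have $j(\tau)\notin[0,1728]$, so both sides of \eqref{E:diff} are harmonic, and hence equal. The identity extends to the boundary of $\mathcal F$ because the Mahler measure of polynomials of bounded degree is continuous in the coefficients \cite{BoydII}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:CM}]
Adding \eqref{E:diff} and \eqref{E:sum} gives
$$f_6(j(\tau))=\frac{15}2R(\tau;0)+\frac12F(\tau;P).$$
Here $\Im(\tau)=\sqrt D/2$ and $K_{3,1}(0)=K_{1,3}(0)=2L(g_D,3)$. Since $\mathcal O$ is a principal ideal domain with units $\pm1$, we also have $K_{2,2}(0)=2\zeta(2)L(\chi_{-D},2)$. Now use \eqref{E:R}.
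\end{proof}

Points of infinite order cannot be avoided in \eqref{E:diff}. If $\xi$ and $\eta$ are fixed rational numbers, then \eqref{E:dR} shows that $\partial_\tau R(\tau;\xi\tau+\eta)$ is holomorphic on the whole upper half-plane. This remains true after composing with an element of $GL_2^+(\mathbb Q)$. But $E_6/\sqrt{E_4}$ has a branch point at $\omega$. So no finite linear combination of such functions agrees with $f_6(j(\tau))$ on an open subset of $\mathcal F$.

\section{Conclusion}\label{Sec:Conclusion}
Theorem~\ref{T:Main} says nothing about weights above $7$. A linear relation among the $(w-1)$-st powers of pairwise nonproportional binary linear forms needs $w+1$ forms. Our construction has six from the symmetries of $C$ and one from each of the two fibres, and we do not know how to obtain a ninth.

We have also not proved that $f_6$ is a combination of $L$-values alone at the CM points of Corollary~\ref{C:CM}. The simplest open case seems to be the analogue of the evaluations of $f_2(64)$, $f_3(108)$ and $f_4(256)$ in \cite{Rogers,Samart}. We expect that
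$$f_6(1728)\stackrel{?}{=}\frac{216}{\pi^3}L\bigl(\eta(4\tau)^6\otimes\chi_{-3},3\bigr),$$
where $\eta$ is now the Dedekind eta function. Our only evidence is a rough computation, which gives about $7.357$ for each side. By Theorem~\ref{T:Mahler}, this is a relation between elliptic trilogarithms at torsion points and at the zeros of $\wp''$, so it may be accessible through functional equations in weight $3$.

\end{document}
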